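\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\sch}{\mathfrak{S}}
\newcommand{\key}{\kappa}
\newcommand{\qkey}{\mathfrak{Q}}
\newcommand{\Fund}{\mathfrak{F}}
\newcommand{\Mono}{\mathfrak{M}}
\newcommand{\Part}{\mathfrak{L}}
\newcommand{\atom}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cone}{\mathcal{C}}
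\newcommand{\opi}{\overline{\pi}}
\newcommand{\flatten}{\mathrm{flat}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rev}{\mathrm{rev}}

\begin{document}

\title[Positivity beyond Schur multiplication]{Polynomial bases: positivity beyond Schur multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Searles proved that multiplication by a Schur polynomial preserves positivity in each of eight combinatorial bases of $\Z[x_1,\ldots,x_n]$. For each of these bases we determine all polynomials with this property. For Demazure characters, quasi-key polynomials and Demazure atoms the answer is the same: $f$ preserves positivity if and only if the single product $x_2x_3^2\cdots x_n^{n-1}f$ is a positive sum of Demazure atoms. These are also exactly the polynomials that preserve positivity in all eight bases, and they form a cone with explicit, linearly independent generators. It follows that a product of two Demazure characters, which by a recent result of Hodges need not be atom-positive, becomes a positive sum of Demazure characters when multiplied by the staircase monomial. We also prove the conjecture of Monical, Pechenik and Searles on the product of a kaon and a glide polynomial, and complete the $K$-theoretic analogue of Searles's theorem.
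\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Geometry and representation theory supply $\Poly_n=\Z[x_1,\ldots,x_n]$ with several distinguished bases. Among them are the \emph{Schubert polynomials} $\{\sch_w\}$, the \emph{Demazure characters} or \emph{key polynomials} $\{\key_a\}$, and the \emph{Demazure atoms} $\{\atom_a\}$ \cite{LS90,Mas09}. Assaf and Searles \cite{AS17,AS18} added the \emph{quasi-key polynomials} $\{\qkey_a\}$ and the \emph{fundamental} and \emph{monomial slide polynomials} $\{\Fund_a\}$ and $\{\Mono_a\}$. Searles \cite{Sea20} introduced the \emph{fundamental particles} $\{\Part_a\}$ and arranged these bases, together with the monomials, in the poset $\mathcal P$ of Figure~\ref{fig:poset}.

\begin{figure}[ht]
\[
\begin{tikzcd}
\sch_w \arrow[r] & \key_a \arrow[r] & \qkey_a \arrow[r] \arrow[d] & \Fund_a \arrow[r] \arrow[d] & \Mono_a \arrow[d] \\
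& & \atom_a \arrow[r] & \Part_a \arrow[r] & x^a
\end{tikzcd}
\]
\caption{\label{fig:poset}The poset $\mathcal P$. An arrow $\mathcal B\to\mathcal B'$ records that every element of $\mathcal B$ is a nonnegative combination of $\mathcal B'$.}
\end{figure}

Call a polynomial \emph{$\mathcal B$-positive} if its coefficients in the basis $\mathcal B$ are nonnegative. Call $f\in\Poly_n$ a \emph{multiplier} of $\mathcal B$ if $fg$ is $\mathcal B$-positive for every $g\in\mathcal B$. A main result of Searles \cite[Theorem B]{Sea20} is that each Schur polynomial $s_\lambda(x_1,\ldots,x_n)$ is a multiplier of every basis in $\mathcal P$. In this paper we find all multipliers of all these bases. Put
\[\rho=(0,1,\ldots,n-1),\qquad \delta=(n-1,\ldots,1,0).\]

\begin{thma}
Let $f\in\Poly_n$.
\begin{enumerate}
\item If $\mathcal B$ is one of $\{\key_a\}$, $\{\qkey_a\}$, $\{\atom_a\}$, then $f$ is a multiplier of $\mathcal B$ if and only if $x^\rho f$ is atom-positive.
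\item $f$ is a multiplier of $\{\Part_a\}$ if and only if $f$ is $\{\Fund_a\}$-positive.
\item If $\mathcal B$ is one of $\{\sch_w\}$, $\{\Fund_a\}$, $\{\Mono_a\}$, $\{x^a\}$, then $f$ is a multiplier of $\mathcal B$ if and only if $f$ is $\mathcal B$-positive.
\item $f$ is a multiplier of every basis in $\mathcal P$ if and only if $x^\rho f$ is atom-positive.
\end{enumerate}
\end{thma}

Part (3) is not new: these four bases contain $1$ and have nonnegative structure constants, by geometry for Schubert polynomials and by \cite{AS17} for slide polynomials. The other four bases have some negative structure constants. For Demazure characters and atoms, Schur polynomials were shown to be multipliers by Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW11}; see \cite{Mil25} for an extension to permuted basements. The \emph{dominant} monomials, those with weakly decreasing exponents, are multipliers of Demazure characters by work of Polo \cite{Pol89} and Mathieu \cite{Mat89}, and of atoms by Pun \cite{Pun16}. Kouno \cite{Kou20} gave a sufficient condition for the product of a given pair of Demazure characters to be key-positive. We know of no earlier multipliers of the three bases in (1) other than sums of products of Schur polynomials and dominant monomials.

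The cone in parts (1) and (4) has explicit generators. For $a\in\Z^n$ define the Laurent polynomial
\[\E_a=\atom_{a+\rho}/x^\rho.\]
For a weak composition $b$, let $p(i)$ be the largest $j<i$ with $b_j<b_i$, and set
\begin{equation}\label{eq:m}
m_i(b)=\begin{cases} m_{p(i)}(b)+1&\text{if $p(i)$ exists,}\\ b_i&\text{otherwise.}\end{cases}
\end{equation}
A weak composition $a$ is \emph{admissible} if $m_i(a+\rho)\ge i-1$ for all $i$.

\begin{thmb}
The $\E_a$, $a\in\Z^n$, form a basis of the Laurent polynomial ring with nonnegative structure constants. A polynomial is a multiplier of every basis in $\mathcal P$ if and only if it is a nonnegative combination of the $\E_a$ with $a$ admissible. If a weak composition $a$ is weakly increasing, then $\E_a=s_{(a_n,\ldots,a_1)}(x_1,\ldots,x_n)$; if it is weakly decreasing, then $\E_a=x^a$.
\end{thmb}

Thus Searles's theorem is the case of weakly increasing $a$. New multipliers appear as soon as $n=3$; see Example~\ref{ex:three}.

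Reiner and Shimozono conjectured that a product of two Demazure characters is always atom-positive (see \cite{Pun16,PS20}). Hodges \cite{Hod26} recently disproved this. Our next result shows that a single monomial, independent of the factors, restores positivity, and does so in the finer sense of key-positivity.

\begin{thmc}
For all weak compositions $a,b$ of length $n$, the product $x^\delta\key_a\key_b$ is key-positive and $x^\delta\atom_a\atom_b$ is atom-positive. More precisely, $x^\mu\atom_a\atom_b$ is atom-positive for all $a,b$ if and only if $\mu_1>\cdots>\mu_n$.
\end{thmc}

The $K$-theoretic analogues of $\sch_w$, $\key_a$, $\qkey_a$, $\atom_a$, $\Fund_a$ and $\Part_a$ are, respectively, the Grothendieck polynomials, Lascoux polynomials, quasiLascoux polynomials, Lascoux atoms, glide polynomials and kaons \cite{MPS21}. They depend on a parameter $\beta$, and positivity now means coefficients in $\N[\beta]$, where $\N=\{0,1,2,\ldots\}$.

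\begin{thmd}
The product of a kaon and a glide polynomial is kaon-positive. Every symmetric Grothendieck polynomial in $x_1,\ldots,x_n$ is a multiplier of the quasiLascoux, Lascoux atom and kaon bases.
\end{thmd}

The first statement is Conjecture 3.10 of Monical, Pechenik and Searles \cite{MPS21}. The second completes the answer to a question of Pechenik and Searles \cite{PS20}. The Grothendieck and glide cases of that question follow from \cite{Bri02} and \cite{PS19}, and the Lascoux case is a theorem of Orelowitz and Yu \cite{OY23}, which we use.

The main step in the paper is a vanishing theorem on a fibre product of three Bott--Samelson varieties. Studying tensor products of Demazure modules through cohomology vanishing goes back to Polo, Mathieu and van der Kallen \cite{Pol89,Mat89,vdK93}, and we borrow from Brion \cite{Bri02} the idea of obtaining signs from the Kawamata--Viehweg theorem. We give a combinatorial Littlewood--Richardson rule for particles and kaons, but not for the products in Theorem A(1). We also do not classify all multipliers of the $K$-theoretic bases.

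\subsection{Organization}
Section~\ref{sec:defs} recalls the bases and the duality between keys and atoms. Section~\ref{sec:triple} proves a positivity theorem for triple products. Section~\ref{sec:keys} applies it to keys and atoms, proves Theorem C, and compares their multipliers with Schubert polynomials. Section~\ref{sec:qkey} treats quasi-key polynomials. Section~\ref{sec:particle} treats particles and kaons and finishes the proofs of Theorems A and B. Section~\ref{sec:K} finishes the proof of Theorem D.

\section{Definitions and preliminaries}\label{sec:defs}

Weak compositions are elements of $\N^n$. We write $\supp(a)$ for the set of positions of the nonzero entries of $a$, $\flatten(a)$ for the sequence of these entries, and $\rev(a)$ for the reversal of $a$. The coefficient of a basis element $g$ in $f$ is denoted $[g]f$.

\subsection{Demazure characters, Demazure atoms and semi-skyline fillings}
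Let $s_i$ exchange $x_i$ and $x_{i+1}$, and define operators on Laurent polynomials by
\[\partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad \pi_if=\partial_i(x_if),\qquad \opi_i=\pi_i-1.\]
They commute with multiplication by $s_i$-invariant Laurent polynomials. For weakly decreasing $a\in\Z^n$ put $\key_a=\atom_a=x^a$, and in general put
\begin{equation}\label{eq:rec}
\key_{s_ia}=\pi_i\key_a,\qquad \atom_{s_ia}=\opi_i\atom_a\qquad\text{if }a_i>a_{i+1}.
\end{equation}
Thus $\key_a=\pi_{i_1}\cdots\pi_{i_\ell}x^\lambda$ and $\atom_a=\opi_{i_1}\cdots\opi_{i_\ell}x^\lambda$, where $\lambda$ is the weakly decreasing rearrangement of $a$ and $(i_1,\ldots,i_\ell)$ is a reduced word for the shortest permutation taking $\lambda$ to $a$. We call this a \emph{word for $a$}.

We use the following standard facts \cite{LS90,Mas09}. For $a\in\N^n$ each family is a basis of $\Poly_n$. Adding $1$ to every entry of $a$ multiplies $\key_a$ and $\atom_a$ by $x_1\cdots x_n$, so for $a\in\Z^n$ each family is a basis of the Laurent ring. Both families are monomial-positive, $[x^a]\atom_a=1$, and $\key_a$ contains $x^a$ and $x^\lambda$. If $a_i\le a_{i+1}$ then $\key_a$ is $s_i$-invariant and $\pi_i\key_a=\key_a$. Finally, $\key_{\rev(\lambda)}=s_\lambda(x_1,\ldots,x_n)$.

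For $a\in\N^n$, take the left-justified diagram with $a_i$ boxes in row $i$. A \emph{semi-skyline filling} of shape $a$ puts a positive integer $T(i,c)$ in row $i$, column $c$, so that rows weakly decrease, entries in a column are distinct, and $T(i,1)=i$. In addition, for rows $j<k$ the following configurations are forbidden whenever the three boxes exist:
\begin{itemize}
\item[(A)] $a_j\ge a_k$ and $T(j,c)\ge T(k,c+1)\ge T(j,c+1)$;
\item[(B)] $a_j<a_k$ and $T(k,c)\ge T(j,c)\ge T(k,c+1)$.
\end{itemize}
By Mason's formula \cite{Mas09}, in the form given in \cite[Section 2.1]{Sea20}, $\atom_a$ is the sum of the monomials $\prod_{i,c}x_{T(i,c)}$ over these fillings.

\subsection{Quasi-key polynomials, slide polynomials and particles}
For $k$-element subsets of $[n]=\{1,\ldots,n\}$, write $I\le J$ if for each $t$ the $t$th smallest element of $I$ is at most that of $J$. This order is a lattice, whose meet and join are the componentwise minimum and maximum. Write $b\preceq a$ if $\flatten(b)=\flatten(a)$ and $\supp(b)\le\supp(a)$.

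If $\supp(a)=\{n_1<\cdots<n_r\}$ and $n_0=0$, the fundamental particle is
\[\Part_a=\prod_{j=1}^r x_{n_j}\,h_{a_{n_j}-1}(x_{n_{j-1}+1},\ldots,x_{n_j}),\]
where $h_d$ is the complete homogeneous symmetric polynomial. By \cite{Sea20}, we may take as definitions
\begin{equation}\label{eq:lifts}
\qkey_a=\sum_{b\preceq a}\atom_b,\qquad \Fund_a=\sum_{b\preceq a}\Part_b,\qquad \Mono_a=\sum_{b\preceq a}x^b.
\end{equation}
The Schubert basis of $\Poly_n$ consists of the $\sch_w$ for which $w$ has no descent after position $n$. We use the positive expansions of Figure~\ref{fig:poset} freely.

\subsection{Duality}
For a Laurent polynomial $f$, let $\langle f\rangle$ be the constant term of $f\prod_{i<j}(1-x_i/x_j)$.

\begin{theorem}[{\cite[Theorem 15]{FL09}}]\label{thm:FL}
For $a,b\in\Z^n$, the number $\langle\key_a\atom_{-b}\rangle$ is $1$ if $a=b$ and $0$ otherwise.
\end{theorem}

Fu and Lascoux state this for weak compositions, with $\atom_{\rev(b)}(x_n^{-1},\ldots,x_1^{-1})$ in place of $\atom_{-b}$. The two agree because this substitution exchanges $\opi_i$ and $\opi_{n-i}$. The extension to $\Z^n$ follows by adding a constant to all entries of $a$ and $b$. Consequently
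\begin{equation}\label{eq:coeff}
[\key_b]f=\langle f\atom_{-b}\rangle,\qquad [\atom_b]f=\langle f\key_{-b}\rangle,\qquad \langle\pi_if\rangle=\langle f\rangle.
\end{equation}
For the last identity, note that $\langle f\rangle=[\key_0]f$, and that $\pi_i\key_a$ is a key which equals $\key_0$ only if $a=0$.

\begin{lemma}\label{lem:schur}
For a partition $\lambda$ with at most $n$ parts, $x^\rho s_\lambda(x_1,\ldots,x_n)=\atom_{\rev(\lambda)+\rho}$. In particular $x^\rho=\atom_\rho$.
\end{lemma}
\begin{proof}
The coefficient of $\atom_d$ on the left is $\langle x^\rho s_\lambda\key_{-d}\rangle$. If $d_i\ge d_{i+1}$ for some $i$, then $s_\lambda\key_{-d}$ is $s_i$-invariant. Since $\pi_ix^\rho=0$, the coefficient vanishes by \eqref{eq:coeff}. If $d$ is strictly increasing, then $x^\rho\key_{-d}=x^{\rho-d}=\atom_{\rho-d}$, and the coefficient is $\langle\key_{\rev(\lambda)}\atom_{\rho-d}\rangle$. Now apply Theorem~\ref{thm:FL}.
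\end{proof}

\section{A positivity theorem for triple products}\label{sec:triple}

Let $\alpha_i=e_i-e_{i+1}\in\Z^n$. To a reduced word $\mathbf i=(i_1,\ldots,i_\ell)$ attach the roots $\gamma_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. These are distinct positive roots, that is, vectors $e_i-e_j$ with $i<j$.

\begin{definition}
For $\lambda,\mu\in\Z^n$ with $\lambda$ weakly decreasing, put
\[F(\mathbf i,\lambda,\mu)=\varpi_1\cdots\varpi_\ell\,x^\lambda,\qquad
\varpi_k=\begin{cases}\pi_{i_k}&\text{if }\mu\cdot\gamma_k>0,\\ \opi_{i_k}&\text{if }\mu\cdot\gamma_k\le0.\end{cases}\]
\end{definition}

\begin{example}
If $\mathbf i$ is a word for $a$ and $\lambda$ is the weakly decreasing rearrangement of $a$, then $F(\mathbf i,\lambda,0)=\atom_a$ and $F(\mathbf i,\lambda,\delta)=\key_a$.
\end{example}

\begin{theorem}\label{thm:triple}
Let $F_j=F(\mathbf i^j,\lambda^j,\mu^j)$ for $j=1,2,3$. If $\mu^1+\mu^2+\mu^3$ is strictly decreasing, then $\langle x^\delta F_1F_2F_3\rangle\ge0$.
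\end{theorem}

We use the Kawamata--Viehweg theorem in the following form \cite[Theorem 9.1.18]{Laz04}. Let $Z$ be a smooth complex projective variety and $\mathcal L$ a line bundle numerically equivalent to $K_Z+\Delta+N$. Suppose that $N$ is a nef and big $\mathbb Q$-divisor, and that $\Delta$ is a $\mathbb Q$-divisor with simple normal crossing support and coefficients in $[0,1)$. Then $H^q(Z,\mathcal L)=0$ for all $q>0$.

We also use standard facts on flag varieties and Bott--Samelson varieties; see \cite[Chapters 2 and 3]{BK05}. Let $G=\mathrm{GL}_n(\C)$, and let $Y$ be the variety of complete flags $V_\bullet$ in $\C^n$. For $\nu\in\Z^n$ put $L(\nu)=\bigotimes_i(V_i/V_{i-1})^{\otimes(-\nu_i)}$. This bundle is ample when $\nu$ is strictly decreasing, and the canonical bundle of $Y$ is isomorphic to $L(-2\delta)$.

Extend $x^\nu\mapsto L(\nu)$ linearly, so that each Laurent polynomial $f$ gives a class $[f]$ in the $G$-equivariant $K$-theory of $Y$. Normalize characters so that the dual of $\C^n$ has character $x_1+\cdots+x_n$. Then $\chi(Y,[f])$ has character $\pi_{w_0}f$, where $w_0\in S_n$ is the longest element. The irreducible characters are the $\key_c$ with $c$ weakly increasing. So by \eqref{eq:coeff} the multiplicity of the trivial representation in $\chi(Y,[f])$ is $\langle f\rangle$.

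Let $Y_i$ be the variety of pairs of flags that agree except possibly in dimension $i$. Its projections $\mathrm{pr}_1,\mathrm{pr}_2$ to $Y$ are $\mathbb P^1$-bundles, and the diagonal $D\subset Y_i$ is a section of both. In equivariant $K$-theory,
\begin{equation}\label{eq:push}
\mathrm{pr}_{1*}\mathrm{pr}_2^*[f]=[\pi_if],\qquad \mathrm{pr}_{1*}\big(\mathcal O(-D)\otimes\mathrm{pr}_2^*[f]\big)=[\opi_if].
\end{equation}
The first identity is Demazure's. The second follows from it because $\mathcal O(-D)=\mathcal O-\mathcal O_D$.

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
Write $\mathbf i^j=(i_{j,1},\ldots,i_{j,\ell_j})$. Let $w_j$ be its permutation and $\gamma_{j,k}$ its roots.

\emph{Step 1: a line bundle.} Let $Z$ parametrize a flag $V^0$ together with three chains of flags $V^0=V^{j,0},V^{j,1},\ldots,V^{j,\ell_j}$ such that $(V^{j,k-1},V^{j,k})\in Y_{i_{j,k}}$. It is an iterated $\mathbb P^1$-bundle over $Y$. Let $D_{j,k}$ be the divisor on which $V^{j,k-1}=V^{j,k}$. These divisors are pulled back from sections of distinct stages of the tower, so their sum $\partial Z$ has simple normal crossings. Put
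\[D^-=\sum_{\mu^j\cdot\gamma_{j,k}\le0}D_{j,k}.\]

Let $H_{j,k}(\nu)$ be the pullback of $L(\nu)$ along $V^{j,k}$. Abbreviate $H_0=H_{j,0}$ and $H_j=H_{j,\ell_j}$, and write line bundles additively. Consider the $G$-equivariant line bundle
\[\mathcal L=H_0(\delta)+\sum_{j=1}^3H_j(\lambda^j)-D^-.\]
Push $\mathcal L$ down each chain from its far end, using \eqref{eq:push} and the projection formula. This gives $\chi(Z,\mathcal L)=\chi(Y,[x^\delta F_1F_2F_3])$. It therefore suffices to prove that $\mathcal L$ has no higher cohomology, for then $\langle x^\delta F_1F_2F_3\rangle=\dim H^0(Z,\mathcal L)^G$.

\emph{Step 2: divisor classes.} From here on we work in $\mathrm{Pic}(Z)\otimes\mathbb Q$ and ignore the $G$-action. Fix $j,k$ and let $i=i_{j,k}$. The flags $V^{j,k-1}$ and $V^{j,k}$ share the rank two bundle $W=V_{i+1}/V_{i-1}$, and determine line subbundles $M'$ and $M$ of it, respectively. We claim that
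\begin{equation}\label{eq:step}
H_{j,k-1}(\nu)-H_{j,k}(s_i\nu)=(\nu\cdot\alpha_i)D_{j,k}\qquad\text{for all }\nu\in\Z^n.
\end{equation}
For $\nu=e_i$ this says that $D_{j,k}$ is the zero divisor of $M'\to W/M$. For $\nu=e_i+e_{i+1}$, and for $\nu=e_h$ with $h\ne i,i+1$, both sides vanish. The claim follows by linearity. Summing \eqref{eq:step} along the $j$th chain, with $\nu=s_{i_{j,k-1}}\cdots s_{i_{j,1}}\mu^j$ at step $k$, gives
\begin{equation}\label{eq:chain}
H_0(\mu^j)-H_j(w_j^{-1}\mu^j)=\sum_k(\mu^j\cdot\gamma_{j,k})D_{j,k}.
\end{equation}

The relative tangent bundle of stage $(j,k)$ is $\mathrm{Hom}(M,W/M)=H_{j,k}(\alpha_i)$. Since $s_i\delta=\delta-\alpha_i$, equation \eqref{eq:step} for $\nu=\delta$ shows that the relative canonical class is $H_{j,k-1}(\delta)-H_{j,k}(\delta)-D_{j,k}$. Adding these classes to the pullback $-2H_0(\delta)$ of $K_Y$, we get
\[K_Z=H_0(\delta)-\sum_{j=1}^3H_j(\delta)-\partial Z.\]
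Hence
\begin{equation}\label{eq:LK}
\mathcal L-K_Z=(\partial Z-D^-)+\sum_{j=1}^3H_j(\lambda^j+\delta).
\end{equation}

\emph{Step 3: vanishing.} For a small rational $\varepsilon>0$, put
\begin{align*}
\Delta&=\partial Z-D^--\varepsilon\sum_{j,k}(\mu^j\cdot\gamma_{j,k})D_{j,k},\\
N&=\varepsilon H_0(\mu^1+\mu^2+\mu^3)+\sum_{j=1}^3H_j\big(\lambda^j+\delta-\varepsilon w_j^{-1}\mu^j\big).
\end{align*}
By \eqref{eq:chain} and \eqref{eq:LK} we have $\mathcal L=K_Z+\Delta+N$. Write $t=\mu^j\cdot\gamma_{j,k}$. The coefficient of $D_{j,k}$ in $\Delta$ is $-\varepsilon t$ if $t\le0$, and $1-\varepsilon t$ if $t>0$. For small $\varepsilon$ it lies in $[0,1)$.

For small $\varepsilon$ all four vectors appearing in $N$ are strictly decreasing. So $N$ is the pullback of an ample $\mathbb Q$-divisor under the map $Z\to Y^4$ that records $V^0$ and the ends of the three chains. Over each $V^0$ this map is a product of three Bott--Samelson maps for reduced words, so it is birational onto its image. Thus $N$ is nef and big, and the Kawamata--Viehweg theorem applies.
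\end{proof}

\begin{corollary}\label{cor:triple}
Let $a,b,c\in\Z^n$. Then
\begin{enumerate}
\item $\langle x^\delta\atom_a\atom_b\key_c\rangle\ge0$;
\item $\langle x^\delta\atom_a(\atom_b+\atom_{s_ib})(\key_{s_ic}-\key_c)\rangle\ge0$ whenever $b_i>b_{i+1}$ and $c_i>c_{i+1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take words for $a,b,c$ and $(\mu^1,\mu^2,\mu^3)=(0,0,\delta)$.

For (2), take a word for $a$, and prepend $i$ to words for $b$ and $c$. The new words are reduced, being words for $s_ib$ and $s_ic$. In each of them the first root is $\alpha_i$ and the others are positive roots different from $\alpha_i$. Let $\mu^1=0$, and choose $\mu^2,\mu^3$ with
\[\mu^2\cdot\alpha_i=1,\quad \mu^3\cdot\alpha_i=0,\qquad \mu^2\cdot\alpha_h=-1,\quad\mu^3\cdot\alpha_h=2\quad(h\ne i).\]
Then $\mu^1+\mu^2+\mu^3$ is strictly decreasing. A positive root $\gamma\neq\alpha_i$ is a sum of distinct simple roots, at least one of which is not $\alpha_i$. So $\mu^2\cdot\gamma\le0<\mu^3\cdot\gamma$. Hence $F_2=\pi_i\atom_b=\atom_b+\atom_{s_ib}$ and $F_3=\opi_i\key_c=\key_{s_ic}-\key_c$.
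\end{proof}

\section{Multipliers of Demazure characters and Demazure atoms}\label{sec:keys}

\subsection{The cone of multipliers}
Let $\Cone_n$ be the set of Laurent polynomials $f$ such that $x^\rho f$ is atom-positive. Since $\rho+\delta$ is a constant vector, $\E_a=x^\delta\atom_{a-\delta}$. The $\E_a$ form a basis of the Laurent ring because the atoms do, and $\Cone_n$ is their nonnegative span.

\begin{theorem}\label{thm:main}
For a Laurent polynomial $f$, the following are equivalent:
\begin{enumerate}
\item $f\in\Cone_n$;
\item $f\atom_b$ is atom-positive for all $b\in\Z^n$;
\item $f\key_c$ is key-positive for all $c\in\Z^n$.
\end{enumerate}
In (2) and (3) it is equivalent to let $b$ and $c$ range over $\N^n$.
\end{theorem}
\begin{proof}
By \eqref{eq:coeff}, each of (2) and (3) says that $\langle f\atom_b\key_c\rangle\ge0$ for all $b,c$. This holds for $f=x^\delta\atom_a$ by Corollary~\ref{cor:triple}(1), so (1) implies (2) and (3). Conversely, (2) for $b=\rho$ is (1), by Lemma~\ref{lem:schur}. The last assertion follows on multiplying by powers of $x_1\cdots x_n$.
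\end{proof}

\begin{corollary}\label{cor:structure}
The basis $\{\E_a\}$ has nonnegative structure constants.
\end{corollary}
\begin{proof}
The product $x^\rho\E_a\E_b=\E_a\atom_{b+\rho}$ is atom-positive.
\end{proof}

\subsection{Polynomial generators}
To decide which $\E_a$ are polynomials, we find the largest monomial dividing an atom.

\begin{lemma}\label{lem:exponent}
For $b\in\N^n$, the smallest exponent of $x_i$ in a monomial of $\atom_b$ is the number $m_i=m_i(b)$ of \eqref{eq:m}.
\end{lemma}
\begin{proof}
An immediate induction gives $\min(b_1,\ldots,b_i)\le m_i\le b_i$. Let $T$ be a semi-skyline filling of shape $b$, and note that the entries of row $i$ are at most $i$. We show by induction on $i$ that the first $m_i$ entries of row $i$ equal $i$.

If $p(i)$ does not exist, then $m_j\ge b_i$ for all $j<i$. The values $1,\ldots,i-1$ then occur in lower rows in each of the first $b_i$ columns, so row $i$ is filled with $i$.

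Suppose that $p=p(i)$ exists. For $p<k<i$ we have $b_k>b_p$, so $p(k)\ge p$, and induction on $k$ gives $m_k\ge m_p+1$. So every value strictly between $p$ and $i$ occurs in a row below $i$ in each of the first $m_p+1$ columns. We have $T(i,1)=i$. If $T(i,c)=i$ and $c\le m_p$, then $T(p,c)=p$, and avoiding (B) forces $T(i,c+1)>p$. Hence $T(i,c+1)=i$. This completes the induction.

It remains to construct a filling with exactly $m_i$ entries $i$. Let $j_0<\cdots<j_r=i$ be such that $j_{t-1}=p(j_t)$ and $p(j_0)$ does not exist. For $t\ge1$, fill the first $m_{j_t}$ boxes of row $j_t$ with $j_t$ and the rest with $j_{t-1}$. Fill every other row with its own index. The value $i$ occurs $m_i$ times. Columns have distinct entries because $m_{j_{t-1}}<m_{j_t}$.

A configuration (A) or (B) in rows $j<k$ requires $T(k,c+1)\le T(j,c)\le j$. This forces $k=j_t$ for some $t\ge1$, together with $T(k,c+1)=j_{t-1}$, $c\ge m_{j_t}$ and $j_{t-1}\le j$. If $j=j_{t-1}$, then $c>m_j$, so the box $(j,c)$ is absent or has an entry smaller than $j_{t-1}$, a contradiction. If $j>j_{t-1}$, then row $j$ is filled with $j$ and $b_j\ge b_k$. Only (A) can then occur, and it would require $j_{t-1}\ge j$. So the filling is semi-skyline.
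\end{proof}

\begin{proposition}\label{prop:generators}
The set $\Cone_n\cap\Poly_n$ is the nonnegative span of the $\E_a$ with $a$ admissible. Moreover, $\E_a=x^a$ for every weakly decreasing $a\in\Z^n$.
\end{proposition}
\begin{proof}
The $\E_a$ are monomial-positive, so a positive combination of them is a polynomial exactly when each term is. Since $\E_a$ contains $x^a$, it can be a polynomial only if $a\in\N^n$. For such $a$, Lemma~\ref{lem:exponent} says that $x^\rho$ divides $\atom_{a+\rho}$ exactly when $a$ is admissible.

For the second claim we may assume $a\in\N^n$. The composition $b=a+\rho$ satisfies $b_{j+1}\le b_j+1$ for all $j$. So $b_{p(i)}=b_i-1$ whenever $p(i)$ exists, and $m_i(b)=b_i$ for all $i$. Thus $x^b$ divides $\atom_b$, which is homogeneous of the same degree, and so $\atom_b=x^b$.
\end{proof}

\begin{example}\label{ex:three}
For $n=3$, a weak composition $a$ is admissible unless $a_1=0$ and $a_2>a_3$. We have
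\[\E_{120}=x_1^2x_2+x_1x_2^2,\qquad \E_{101}=x_1(x_1+x_2+x_3),\qquad \E_{010}=x_1+x_2+x_1x_2x_3^{-1}.\]
The multiplier $\E_{120}$ is not a sum of products of dominant monomials and Schur polynomials in $x_1,x_2,x_3$: it does not involve $x_3$, and $x_1x_2^2$ is not dominant.

The polynomial $x_1+x_2$ is not a multiplier of the key basis, since
\[(x_1+x_2)\key_{101}=\key_{201}+\key_{120}+\key_{111}-\key_{210}.\]
The additional term of $\E_{010}$ contributes $\key_{(2,2,-1)}+\key_{210}$, which cancels the negative term.
\end{example}

\begin{proof}[Proof of Theorem C]
Since $\key_a$ is atom-positive, $x^\delta\key_a\in\Cone_n$. So $x^\delta\key_a\key_b$ is key-positive by Theorem~\ref{thm:main}.

By the same theorem, $x^\mu\atom_a\atom_b$ is atom-positive for all $a,b$ if and only if $x^{\mu+\rho}\atom_a$ is atom-positive for all $a$, and this holds if and only if $x^{\mu+\rho}\in\Cone_n$. Dominant monomials lie in $\Cone_n$ by Proposition~\ref{prop:generators}. Conversely, a monomial in $\Cone_n$ is key-positive, so it is a single key, so it is dominant. Finally, $\mu+\rho$ is weakly decreasing exactly when $\mu$ is strictly decreasing.
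\end{proof}

\subsection{Schubert positivity}
The next proof expresses Schubert coefficients as key coefficients. A related duality appears in work of Watanabe \cite{Wat16}.

\begin{proposition}\label{prop:schubert}
Every $f\in\Cone_n\cap\Poly_n$ is Schubert-positive.
\end{proposition}
\begin{proof}
Index the Schubert basis of $\Poly_n$ by Lehmer codes $c\in\N^n$, and let $w_0$ be the longest element of $S_n$. If $c_i\le c_{i+1}$ for some $i$, then $\sch_c$ and $\key_c$ are $s_i$-invariant, so $\partial_{w_0}$ kills both. If $c$ is strictly decreasing, then $\sch_c=\key_c=x^c$ and $\partial_{w_0}x^c=s_{c-\delta}$. Hence for every $h\in\Poly_n$ and every strictly decreasing $\tau\in\N^n$,
\begin{equation}\label{eq:tau}
[\sch_\tau]h=[s_{\tau-\delta}]\,\partial_{w_0}h=[\key_\tau]h.
\end{equation}

Choose $N>n$ so large that every Schubert polynomial occurring in $f$ comes from $S_N$. Consider the variety of flags $V_1\subset\cdots\subset V_n$ in $\C^N$, where $\dim V_i=i$. The ring $\Poly_n$ maps onto its cohomology. The Schubert polynomials coming from $S_N$ map to the Schubert basis, and the others map to zero \cite[Chapter 10]{Ful97}. The class of a point is $\sch_\tau$, where $\tau=(N-1,\ldots,N-n)$.

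By Poincar\'e duality, for each $\sch_c$ occurring in $f$ there is a Schubert polynomial $\sch_{c'}\in\Poly_n$ with $[\sch_c]f=[\sch_\tau](f\sch_{c'})$. By \eqref{eq:tau} this equals $[\key_\tau](f\sch_{c'})$. It is nonnegative by Theorem~\ref{thm:main}, since $\sch_{c'}$ is key-positive.
\end{proof}

\section{Multipliers of quasi-key polynomials}\label{sec:qkey}

\subsection{Deleting variables}
For $1\le i\le n$, define the ring homomorphism $R_i:\Poly_n\to\Poly_{n-1}$ by $R_if=f(x_1,\ldots,x_{i-1},0,x_i,\ldots,x_{n-1})$. These maps were used by Bergeron and Sottile \cite{BS98}, and their consecutive differences by Nadeau, Spink and Tewari \cite{NST24}. They act on atoms as they do on monomials:
\begin{equation}\label{eq:R}
R_i\atom_b=\begin{cases}\atom_{(b_1,\ldots,b_{i-1},b_{i+1},\ldots,b_n)}&\text{if }b_i=0,\\0&\text{if }b_i>0.\end{cases}
\end{equation}
Indeed, if $b_i>0$ then every filling of shape $b$ contains $i$. If $b_i=0$, then deleting the empty row $i$ and lowering all entries greater than $i$ by one is a bijection from the fillings that avoid $i$ to the fillings of the shorter shape.

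For a $k$-subset $I\subseteq[n]$, let $R_I:\Poly_n\to\Poly_k$ set the variables outside $I$ to zero and rename the others $x_1,\ldots,x_k$, in order. For $f\in\Poly_n$, define $f_J\in\Poly_k$ by M\"obius inversion on $k$-subsets:
\[R_If=\sum_{J\ge I}f_J.\]

\begin{lemma}\label{lem:lift}
Suppose that for every $J\subseteq[n]$, the polynomial $f_J$ is a multiplier of the atom basis of $\Poly_{|J|}$. Then $f$ is a multiplier of the quasi-key basis.
\end{lemma}
\begin{proof}
Let $\gamma$ be a sequence of $k$ positive integers, and let $\gamma^I$ be the weak composition with support $I$ and $\flatten(\gamma^I)=\gamma$. For $h\in\Poly_n$, equations \eqref{eq:lifts} and \eqref{eq:R} give
\[\sum_{J\ge I}[\qkey_{\gamma^J}]h=[\atom_{\gamma^I}]h=[\atom_\gamma]R_Ih.\]
So $[\qkey_{\gamma^J}]h=[\atom_\gamma]h_J$. It therefore suffices to show that $(f\qkey_a)_I$ is atom-positive for all $a$ and $I$. Since the $R_I$ are ring homomorphisms,
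\[(f\qkey_a)_I=\sum_{J\wedge J'=I}f_J\cdot(\qkey_a)_{J'}.\]
We are thus reduced to showing that each $(\qkey_a)_{J'}$ is atom-positive.

Fix $d\in\N^k$. By \eqref{eq:R}, the coefficient $[\atom_d]R_I\qkey_a$ is $1$ if placing the entries of $d$ in the positions $I$, with zeros elsewhere, gives some $b\preceq a$. Otherwise it is $0$. The set of $I$ for which it is $1$ is closed downward and closed under joins. So this set is empty or has the form $\{I:I\le J_d\}$. Hence $(\qkey_a)_{J'}$ is the sum of the $\atom_d$ with $J_d=J'$.
\end{proof}

\subsection{The cone of multipliers}
Put $\nabla_p=R_p-R_{p-1}$ for $1\le p\le n$, where $R_0=0$. By convention $\Cone_0=\N$.

\begin{lemma}\label{lem:nabla}
If $f\in\Cone_n\cap\Poly_n$, then $\nabla_pf\in\Cone_{n-1}$.
\end{lemma}
\begin{proof}
Let $u=(1,2,\ldots,n-1)$. By Lemma~\ref{lem:schur} we have $\atom_u=x^u$, so it suffices to show that $\nabla_pf\cdot\atom_u$ is atom-positive. For $p=1$ this product is $R_1(f\atom_{(0,u)})$, which is atom-positive by Theorem~\ref{thm:main} and \eqref{eq:R}.

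Let $p=i+1\ge2$, and obtain $b$ from $u$ by inserting a zero in position $i+1$, so that $b_i>b_{i+1}$. Put $g=\atom_b+\atom_{s_ib}$. By \eqref{eq:R}, $R_ig=R_{i+1}g=\atom_u$. Therefore
\[\nabla_pf\cdot\atom_u=R_{i+1}(fg)-R_i(fg).\]
Given $v\in\N^{n-1}$, obtain $d$ from $v$ by inserting a zero in position $i+1$. The coefficient of $\atom_v$ in the last expression is
\[[\atom_d](fg)-[\atom_{s_id}](fg)=\langle fg\,(\key_{-d}-\key_{-s_id})\rangle.\]
If $v_i=0$ this is zero. If $v_i>0$ it is nonnegative by Corollary~\ref{cor:triple}(2) with $c=-s_id$, because $f$ is a nonnegative combination of the $x^\delta\atom_a$.
\end{proof}

\begin{theorem}\label{thm:qkey}
A polynomial $f\in\Poly_n$ is a multiplier of the quasi-key basis if and only if $f\in\Cone_n$.
\end{theorem}
\begin{proof}
Let $a=(1,2,\ldots,n)$. Since $a$ has no zero entry, $\qkey_a=\atom_a=x_1\cdots x_n\,x^\rho$. If $f$ is a multiplier, then $f\qkey_a$ is quasi-key-positive and hence atom-positive. So $f\in\Cone_n$.

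Conversely, let $f\in\Cone_n$ and fix $k=n-r$. For a $k$-subset $I$ with complement $\{c_1<\cdots<c_r\}$, put $p_t=c_t-t+1$ and $\mathbf p(I)=(p_1,\ldots,p_r)$. Then $R_I=R_{p_r}\cdots R_{p_1}$. The map $\mathbf p$ is a bijection onto the weakly increasing sequences in $[k+1]^r$. The $s$th element of $I$ is $s+\#\{t:p_t\le s\}$, so $J\ge I$ if and only if $\mathbf p(J)\le\mathbf p(I)$ componentwise.

Substituting $R_p=\nabla_1+\cdots+\nabla_p$, we obtain
\[R_If=\sum_{q\le\mathbf p(I)}\nabla_{q_r}\cdots\nabla_{q_1}f,\]
where $q$ ranges over $[k+1]^r$. Put $\hat q_t=\max(q_1,\ldots,q_t)$. Since $\mathbf p(I)$ is weakly increasing, $q\le\mathbf p(I)$ if and only if $\hat q\le\mathbf p(I)$. It follows that
\[f_J=\sum_{q:\ \hat q=\mathbf p(J)}\nabla_{q_r}\cdots\nabla_{q_1}f.\]
By Lemma~\ref{lem:nabla}, $f_J\in\Cone_k$. Now Theorem~\ref{thm:main} and Lemma~\ref{lem:lift} show that $f$ is a multiplier.
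\end{proof}

\section{Multipliers of fundamental particles}\label{sec:particle}

\subsection{Littlewood--Richardson rule}
We work with kaons, since this takes no extra effort. Let $\supp(a)=\{n_1<\cdots<n_r\}$. Consider sequences $U_1,\ldots,U_{|a|}$ of nonempty subsets of $[n]$, divided into consecutive groups of sizes $a_{n_1},\ldots,a_{n_r}$, such that $\max U_t\le\min U_{t+1}$, with strict inequality between different groups. Give such a sequence the weight $\prod_t\big(\beta^{|U_t|-1}\prod_{i\in U_t}x_i\big)$.

The \emph{kaon} $\overline\Part_a$ is the sum of the weights of the sequences in which the largest element used by the $j$th group equals $n_j$, for all $j$. The \emph{glide polynomial} $\overline\Fund_a$ is defined in the same way, with ``is at most $n_j$'' in place of ``equals $n_j$''. These are the definitions of \cite{MPS21,PS19}. To recover the coloured compositions used there, record for each $i$ the number of sets containing $i$, and colour it red if $i$ is a non-minimal element of one of them. At $\beta=0$ we obtain $\Part_a$ and $\Fund_a$.

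The following rule adapts the multishuffles of Lam and Pylyavskyy \cite{LP07}, which were used to multiply glide polynomials in \cite{PS19}.

Fix weak compositions $a$ and $b$. Form a totally ordered alphabet with $a_i$ \emph{$a$-letters} and $b_i$ \emph{$b$-letters} of \emph{level} $i$, for each $i\in[n]$. Letters of lower level are smaller, and within a level the $a$-letters are smaller than the $b$-letters. Let $u$ be the word listing the $a$-letters by increasing level, in decreasing order within each level. Define $v$ likewise from the $b$-letters. For $i\in\supp(a)$, let $z_i$ be the smallest letter of level $i$.

To \emph{merge} a word is to replace each block of equal adjacent letters by one letter. A \emph{multishuffle} is a word $w$ with no equal adjacent letters such that deleting the $b$-letters and merging gives $u$, while deleting the $a$-letters and merging gives $v$. The \emph{runs} of $w$ are its maximal decreasing factors.

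\begin{definition}
A \emph{labelling} $g$ of a multishuffle $w$ assigns strictly increasing labels in $[n]$ to its runs, from left to right, so that
\begin{enumerate}
\item the label of each run is at most the level of its last letter;
\item for $i\in\supp(a)$, the last occurrence of $z_i$ ends a run with label $i$.
\end{enumerate}
Let $c(w,g)$ be the weak composition whose $i$th entry is the length of the run labelled $i$, or $0$ if there is no such run.
\end{definition}

There are only finitely many labelled multishuffles, since each has at most $n$ runs.

\begin{theorem}\label{thm:kaon}
For weak compositions $a$ and $b$,
\[\overline\Part_a\cdot\overline\Fund_b=\sum_{(w,g)}\beta^{|w|-|a|-|b|}\,\overline\Part_{c(w,g)},\]
where the sum is over all labelled multishuffles and $|w|$ is the length of $w$.
\end{theorem}
\begin{proof}
A \emph{selection} is a sequence $(X_1,\ldots,X_n)$ of sets of letters such that $X_i$ contains only letters of level at least $i$. Its \emph{word} $w$ is obtained by listing $X_1,\ldots,X_n$ in turn, each in decreasing order, and merging. Its weight is $\beta^{\sum_i|X_i|-|w|}\prod_ix_i^{|X_i|}$.

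Let $U_t$ be the set of $i$ for which $X_i$ contributes to the letter $w_t$. This identifies the selections with word $w$ with the sequences of nonempty sets $U_1,\ldots,U_{|w|}$ such that
\begin{itemize}
\item $\max U_t\le\min U_{t+1}$, strictly if $w_t<w_{t+1}$, and
\item $\max U_t$ is at most the level of $w_t$.
\end{itemize}
The inverse map is $X_i=\{w_t:i\in U_t\}$. Label each run by the largest element of its sets $U_t$. Levels weakly decrease along a run, so the second condition is equivalent to condition (1) on labels. Hence the selections with word $w$ and given labels $g$ satisfying (1) have generating function $\overline\Part_{c(w,g)}$.

In particular, the selections of $b$-letters with word $v$ have generating function $\overline\Fund_b$. The selections of $a$-letters with word $u$ that satisfy $z_i\in X_i$ for all $i\in\supp(a)$ have generating function $\overline\Part_a$. Taking unions identifies pairs of such selections with the selections whose word $w$ is a multishuffle and which satisfy $z_i\in X_i$ for all $i\in\supp(a)$. The weight of the pair is $\beta^{|w|-|a|-|b|}$ times the weight of the union.

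It remains to interpret the condition $z_i\in X_i$. Let $w_t$ be the last occurrence of $z_i$. The letter $z_i$ cannot lie in $X_j$ for $j>i$, so $z_i\in X_i$ if and only if $\max U_t=i$. In that case the next letter of $w$, if there is one, has level at least $i$. It is therefore larger than $z_i$, and $w_t$ ends a run. So the condition is equivalent to condition (2) on labels.
\end{proof}

\begin{example}
Let $a=b=(0,1)$, with letters $z<y$. The labelled multishuffles are $yz$ with label $2$, and $z|yz$ and $yz|yz$ with labels $1,2$. Therefore
\[\overline\Part_{01}\overline\Fund_{01}=\overline\Part_{02}+\beta\,\overline\Part_{12}+\beta^2\,\overline\Part_{22}.\]
\end{example}

\subsection{The cone of multipliers}

\begin{theorem}\label{thm:particle}
A polynomial $f$ is a multiplier of the fundamental particle basis if and only if it is $\{\Fund_a\}$-positive.
\end{theorem}
\begin{proof}
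Sufficiency is the case $\beta=0$ of Theorem~\ref{thm:kaon}. For necessity, fix $d\in\N^n$, and let $a_i=1$ if $d_i=0$ and $a_i=0$ otherwise. We claim that $[\Part_{a+d}](\Part_a\Fund_b)$ is $1$ if $b=d$ and $0$ otherwise. The claim gives $[\Fund_d]f=[\Part_{a+d}](\Part_af)$, which proves the theorem.

At $\beta=0$ only ordinary shuffles $w$ of $u$ and $v$ contribute. Suppose $c(w,g)=a+d$. Then $w$ has $n$ runs, and run $i$ has label $i$. If $d_i=0$, then run $i$ has length one and so consists of $z_i$. This uses all the $a$-letters. Every other run is a decreasing factor of $v$, so its letters have a common level.

We show by downward induction that run $i$ has level $i$. Its level is at least its label $i$, which settles the case $i=n$. Let $i<n$ and suppose that run $i$ consists of $b$-letters. Its last letter $y$ is smaller than the first letter $y'$ of run $i+1$, which has level $i+1$. Either $y'=z_{i+1}$ is the smallest letter of its level, or $y'$ follows $y$ in $v$. In both cases $y$ has smaller level than $y'$, as required.

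Thus $b=d$, and $w$ lists all letters by increasing level, in decreasing order within each level. Conversely, when $b=d$ this word has exactly one labelling, and it contributes $\Part_{a+d}$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Part (1) of Theorem A is Theorems~\ref{thm:main} and~\ref{thm:qkey}. Part (2) is Theorem~\ref{thm:particle}, and part (3) was explained in the introduction. In part (4), necessity follows from (1). Conversely, if $x^\rho f$ is atom-positive, then $f$ is Schubert-positive by Proposition~\ref{prop:schubert}. Hence $f$ is positive in every basis of $\mathcal P$, and parts (1)--(3) show that it is a multiplier of each.

Theorem B follows from Theorem A(4), Corollary~\ref{cor:structure}, Proposition~\ref{prop:generators} and Lemma~\ref{lem:schur}.
\end{proof}

\section{Multiplication by symmetric Grothendieck polynomials}\label{sec:K}

In this section we replace $\pi_i$ by the operator $f\mapsto\partial_i\big(x_i(1+\beta x_{i+1})f\big)$, and again put $\opi_i=\pi_i-1$. Both families satisfy the braid relations and commute with multiplication by symmetric polynomials, and $\pi_i^2=\pi_i$. For $a\in\N^n$, the recursion \eqref{eq:rec} now defines the \emph{Lascoux polynomials} $\overline\key_a$ and the \emph{Lascoux atoms} $\overline\atom_a$. The \emph{quasiLascoux polynomials} are $\overline\qkey_a=\sum_{b\preceq a}\overline\atom_b$ \cite{MPS21}. Let $G_\lambda$ denote the symmetric Grothendieck polynomial in $x_1,\ldots,x_n$. We need three known results.

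\begin{enumerate}
\item[(K1)] For every $a$, the product $G_\lambda\overline\key_a$ is an $\N[\beta]$-combination of Lascoux polynomials \cite[Theorem 1.3]{OY23}.
\item[(K2)] $G_\lambda$ is an $\N[\beta]$-combination of glide polynomials \cite{PS19}.
\item[(K3)] $\overline\atom_a$ is the generating function of Monical's set-valued skyline fillings of shape $a$ \cite{Mon16,BSW20}.
\end{enumerate}

In the fillings of (K3), the largest entry of the first box of row $i$ is $i$. All other conditions involve only the relative order of the entries and the lengths and relative order of the nonempty rows. So the proof of \eqref{eq:R} applies to Lascoux atoms. The proof of Lemma~\ref{lem:lift} used only \eqref{eq:lifts} and \eqref{eq:R}, so that lemma also holds for Lascoux atoms and quasiLascoux polynomials.

\begin{proof}[Proof of Theorem D]
The first statement is Theorem~\ref{thm:kaon}. Together with (K2), it shows that $G_\lambda$ is a multiplier of the kaon basis.

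Next write $\overline\atom_a=\opi_wx^\mu$ with $\mu$ weakly decreasing, so that $G_\lambda\overline\atom_a=\opi_w(G_\lambda x^\mu)$. By (K1), this is an $\N[\beta]$-combination of terms $\opi_w\pi_vx^\nu$ with $v\in S_n$ and $\nu$ weakly decreasing. For $y\in S_n$, the relation $\opi_i\pi_i=0$ gives
\[\opi_y\pi_i=\begin{cases}\opi_y+\opi_{ys_i}&\text{if }ys_i>y,\\0&\text{if }ys_i<y.\end{cases}\]
Hence $\opi_w\pi_v$ is a sum of operators $\opi_y$. If $y$ is the shortest permutation taking $\nu$ to $y\nu$, then $\opi_yx^\nu$ is a Lascoux atom. Otherwise $y$ has a reduced word ending in some $i$ with $\nu_i=\nu_{i+1}$, and $\opi_yx^\nu=0$. So $G_\lambda$ is a multiplier of the Lascoux atom basis, in any number of variables.

Finally, $R_IG_\lambda=G_\lambda(x_1,\ldots,x_k)$ for every $k$-subset $I$. So $(G_\lambda)_J$ equals $G_\lambda(x_1,\ldots,x_k)$ for the largest $k$-subset $J$, and is zero for the others. By Lemma~\ref{lem:lift}, $G_\lambda$ is a multiplier of the quasiLascoux basis.
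\end{proof}

\end{document}
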